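\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\al}{\alpha}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\delta}
\newcommand{\ii}{\infty}
\newcommand{\mc}{\mathcal}
\newcommand{\T}{\mathbb C_1}
\newcommand{\I}{\mathbb I}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\title[The non-commutative Wiener-Wintner theorem]{A short proof of the non-commutative Wiener-Wintner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive Litvinov's Wiener-Wintner theorem, for an ergodic trace preserving homomorphism $\al$ of a finite von Neumann algebra, directly from the ergodic theorems of von Neumann and Yeadon. The argument works in $\mc L^1$ at once, identifies the limits, and does not need $\al$ to be multiplicative.
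\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Wiener and Wintner \cite{ww} found that Birkhoff's averages can be twisted by all characters of $\mathbb Z$ at the cost of a single null set. We write $\T$ for the unit circle.

\begin{teo}\label{classical}
If $T$ is an ergodic measure preserving transformation of a probability space $(\Omega,\mu)$ and $f\in L^1(\Omega,\mu)$, then, for almost every $\omega\in\Omega$, the limit
$$
\lim_{n\to\ii}\frac1n\sum_{k=0}^{n-1}\lb^kf(T^k\omega)
$$
exists for every $\lb\in\T$.
\end{teo}

Litvinov \cite{li} extended Theorem \ref{classical} to finite von Neumann algebras. He splits $\mc L^2$ into the closed span of the eigenvectors and its complement, and treats the complement with spectral measures, Wiener's lemma and the Van der Corput inequality of \cite{nsz}. A Banach principle for the weighted averages then leads to $\mc L^1$. The later extensions \cite{hs,ob,bkh} also combine such a splitting with a Banach principle. On the complement, \cite{hs} uses operator valued spectral measures, \cite{bkh} uses a Van der Corput inequality, and \cite{ob} assumes that the iterates converge.

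The purpose of this note is to prove Litvinov's theorem (Theorem \ref{main} below) without these tools. We apply the ordinary individual ergodic theorem to countably many operators and obtain one projection. After compression by it, the weighted averages of $y$ are asymptotically bounded by $2\|y\|_1$, and those of a twisted coboundary tend to zero. The mean ergodic theorem does the rest.

The idea has commutative predecessors. Approximation by coboundaries goes back to F.~Riesz's proof of the mean ergodic theorem. Lenz \cite{le}, extending work of Robinson \cite{ro}, obtained Wiener-Wintner theorems for uniquely ergodic systems from von Neumann's theorem by averaging twice, as we do in (\ref{twice}). Lenz and Strungaru \cite{ls} prove Theorem \ref{classical} for $f\in L^2$ using points generic for a countably generated invariant subspace, the countability of the point spectrum, and the Riesz representation theorem. Our projection plays the part of their generic points. Domination of weighted averages by the averages of positive parts is used in \cite{li} as well.

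\vskip 5pt
Throughout, $\mc M$ is a von Neumann algebra on a Hilbert space $H$, with unit $\I$, norm $\|\cdot\|_\ii$ and a faithful normal tracial state $\tau$. Let $P(\mc M)$ be its lattice of projections and $e^\perp=\I-e$. Recall that $\tau((\bigwedge_re_r)^\perp)\le\sum_r\tau(e_r^\perp)$. The spaces $\mc L^q=\mc L^q(\mc M,\tau)$, with norms $\|x\|_q=\tau(|x|^q)^{1/q}$, are taken inside the $*$-algebra of $\tau$-measurable operators; see \cite{ne}. The inclusions $\mc M\subset\mc L^2\subset\mc L^1$ are contractive and dense. Taking the positive and negative parts of $\operatorname{Re}y$ and $\operatorname{Im}y$, we write each $y\in\mc L^1$ as
\begin{equation}\label{parts}
y=y^{(1)}-y^{(2)}+iy^{(3)}-iy^{(4)},\qquad y^{(j)}\ge0,\qquad \sum_{j=1}^4\tau(y^{(j)})\le2\|y\|_1.
\end{equation}

Let $\al:\mc L^1\to\mc L^1$ be a positive linear map such that $\tau\circ\al=\tau$ and $\|\al(x)\|_\ii\le\|x\|_\ii$ for $x\in\mc M$. We assume that $\al$ is {\it ergodic}: its only fixed points in $\mc L^2$ are the multiples of $\I$. By (\ref{parts}), $\|\al^k(y)\|_1\le2\|y\|_1$ for all $k$. Moreover, $\al$ is a contraction of $\mc L^2$. For a homomorphism this is clear. In general it follows from Kadison's inequality \cite{ka}, $\al(h)^2\le\al(h^2)$ for $h=h^*\in\mc M$, together with $\|y\|_2^2=\|\operatorname{Re}y\|_2^2+\|\operatorname{Im}y\|_2^2$ and density. For $x\in\mc L^1$ and $\lb\in\T$ put
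$$
a_n(x,\lb)=\frac1n\sum_{k=0}^{n-1}\lb^k\al^k(x),\qquad a_n(x)=a_n(x,1).
$$

We use two ergodic theorems. The first is von Neumann's (see \cite{kr}): {\it the Ces\`aro averages of the powers of a Hilbert space contraction converge strongly to the orthogonal projection onto its fixed space}. The second is Yeadon's counterpart of Birkhoff's theorem, which concerns unweighted averages only.

\begin{teo}[\cite{ye}]\label{yeadon}
For $y\in\mc L^1$ and $\ep>0$ there is $e\in P(\mc M)$ with $\tau(e^\perp)\le\ep$ such that $\{ea_n(y)e\}$ is a norm convergent sequence in $\mc M$.
\end{teo}

The usual formulation is that $\|e(a_n(y)-\hat y)e\|_\ii\to0$ for some $\hat y\in\mc L^1$. Since $\hat y$ and the $a_n(y)$ are countably many $\tau$-measurable operators, an arbitrarily small decrease of $e$ makes all their compressions bounded, which gives the form above.

\section{Mean limits of the weighted averages}

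\begin{lm}\label{mean}
Let $x\in\mc L^1$. For each $\lb\in\T$ the averages $a_n(x,\lb)$ converge in $\mc L^1$ to an operator $x_\lb$ with $\lb\al(x_\lb)=x_\lb$. Moreover, $x_1=\tau(x)\I$, and $x_\lb=0$ for all but countably many $\lb$.
\end{lm}

\begin{proof}
Suppose first that $x\in\mc L^2$. By von Neumann's theorem, $a_n(x,\lb)\to x_\lb=P_\lb x$ in $\mc L^2$, where $P_\lb$ is the orthogonal projection onto the fixed space of $\lb\al$. If $\mu\ne\lb$, then
$$
a_n(P_\mu x,\lb)=\frac1n\sum_{k=0}^{n-1}(\lb\bar\mu)^kP_\mu x\to0,
$$
so $P_\lb P_\mu=0$. Hence $\sum_\lb\|x_\lb\|_2^2\le\|x\|_2^2$, and only countably many $x_\lb$ are non-zero. By ergodicity $x_1$ is a scalar, and $\tau(x_1)=\lim_n\tau(a_n(x))=\tau(x)$.

For $x\in\mc L^1$, take $u_j\in\mc L^2$ with $\|u_j-x\|_1\to0$. The maps $a_n(\cdot,\lb)$ have norm at most $2$ on $\mc L^1$, so $a_n(x,\lb)$ converges in $\mc L^1$, and its limit is $x_\lb=\lim_j(u_j)_\lb$. All the assertions pass from the $u_j$ to $x$.
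\end{proof}

\section{Choice of the projection}

\begin{pro}\label{generic}
Let $V$ be the linear span of a countable set $S\subset\mc L^1$, and let $\ep>0$. There is $p\in P(\mc M)$ with $\tau(p^\perp)\le\ep$ such that, for every $y\in V$,
\begin{equation}\label{tail}
p\al^n(y)p\in\mc M\ \text{ for all }n\ge0,\qquad \frac1n\|p\al^n(y)p\|_\ii\to0,
\end{equation}
and
\begin{equation}\label{bound}
N(y):=\limsup_{n\to\ii}\,\sup_{\lb\in\T}\|pa_n(y,\lb)p\|_\ii\le2\|y\|_1.
\end{equation}
\end{pro}

\begin{proof}
Let $D$ be the countable set of linear combinations of elements of $S$ with coefficients in $\mathbb Q+i\mathbb Q$. List the operators $y^{(j)}$, $y\in D$, $1\le j\le4$, as $z_1,z_2,\dots$. Let $e_r$ be the projection given by Theorem \ref{yeadon} for $z_r$ and $2^{-r}\ep$, and put $p=\bigwedge_re_r$. Then $\tau(p^\perp)\le\ep$. For every $y$ in the span of the $z_r$, which contains $V$, the sequence $\{pa_n(y)p\}$ converges in $\mc M$. By Lemma \ref{mean} its limit is $\tau(y)p$. Since $\al^n(y)=(n+1)a_{n+1}(y)-na_n(y)$, we get (\ref{tail}) for all such $y$.

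If $b_0,\dots,b_{n-1}\in\mc M$ are positive, $\lb\in\T$, and $\xi,\eta\in H$ are unit vectors, then the Cauchy-Schwarz inequality gives
$$
\Big|\sum_k\lb^k(b_k\xi,\eta)\Big|\le\Big(\sum_k(b_k\xi,\xi)\Big)^{1/2}\Big(\sum_k(b_k\eta,\eta)\Big)^{1/2}\le\Big\|\sum_kb_k\Big\|_\ii.
$$
With $b_k=p\al^k(z_r)p$ this yields $\|pa_n(z_r,\lb)p\|_\ii\le\|pa_n(z_r)p\|_\ii$ for all $\lb$, whence $N(z_r)\le\tau(z_r)$. By (\ref{parts}), inequality (\ref{bound}) holds for $y\in D$. In particular, $N$ is a finite seminorm on $V$.

Finally, any $y\in V$ lies in the span $F$ of finitely many elements of $S$. On the finite dimensional space $F$ both seminorms in (\ref{bound}) are continuous, and $D\cap F$ is dense. So (\ref{bound}) holds for $y$.
\end{proof}

\section{Proof of the main result}

The main theorem of \cite{li} asserts the convergence of $\{pa_n(x,\lb)p\}$ in the following statement when $\al$ is a homomorphism.

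\begin{teo}\label{main}
Let $\tau$ be a faithful normal tracial state on a von Neumann algebra $\mc M$. Let $\al:\mc L^1\to\mc L^1$ be a positive ergodic linear map that preserves $\tau$ and does not increase the norm in $\mc M$. Then, given $x\in\mc L^1$ and $\ep>0$, there is $p\in P(\mc M)$ with $\tau(p^\perp)\le\ep$ such that
$$
pa_n(x,\lb)p\to px_\lb p\quad\text{in }\mc M\quad\text{for all }\lb\in\T.
$$
\end{teo}

\begin{proof}
By Lemma \ref{mean}, the set
$$
S=\{\al^k(x):k\ge0\}\cup\{x_\lb:\lb\in\T\}
$$
is countable, and its span $V$ is invariant under $\al$. Take $p$ from Proposition \ref{generic}. By (\ref{tail}), $pVp\subset\mc M$.

Now fix $\lb\in\T$ and put $y=x-x_\lb\in V$, so that $a_n(y,\lb)=a_n(x,\lb)-x_\lb$. For any $m\ge1$,
\begin{equation}\label{cob}
y=a_m(y,\lb)+z-\lb\al(z),\quad\text{where}\quad z=\frac1m\sum_{k=1}^{m-1}\sum_{j=0}^{k-1}\lb^j\al^j(y)\in V.
\end{equation}
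Applying $a_n(\cdot,\lb)$, we obtain
\begin{equation}\label{twice}
a_n(y,\lb)=a_n\big(a_m(y,\lb),\lb\big)+\frac1n\big(z-\lb^n\al^n(z)\big).
\end{equation}
Compress by $p$, and use (\ref{bound}) for the first term and (\ref{tail}) for the second:
$$
\limsup_{n\to\ii}\|p(a_n(x,\lb)-x_\lb)p\|_\ii\le2\|a_m(y,\lb)\|_1=2\|a_m(x,\lb)-x_\lb\|_1.
$$
By Lemma \ref{mean}, the right side tends to $0$ as $m\to\ii$.
\end{proof}

The proof in \cite{li} also gives a one-sided version of Bourgain's uniform Wiener-Wintner theorem as a by-product. The present argument recovers it too.

\begin{pro}
Assume in addition that $\al$ is multiplicative on $\mc M$. Given $x\in\mc L^2$ and $\ep>0$, there is $p\in P(\mc M)$ with $\tau(p^\perp)\le\ep$ such that $\|(a_n(x,\lb)-x_\lb)p\|_\ii\to0$ for all $\lb\in\T$. If $x$ is orthogonal to all eigenvectors of $\al$ in $\mc L^2$, then $\sup_{\lb\in\T}\|a_n(x,\lb)p\|_\ii\to0$.
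\end{pro}

\begin{proof}
Let $S$ and $V$ be as above; now $V\subset\mc L^2$. Take $p$ from Proposition \ref{generic} for the countable set $\{u^*v:u,v\in S\}$, whose span contains $y^*y$ for every $y\in V$. By continuity, $\al^k(y)^*\al^k(y)=\al^k(y^*y)$. So (\ref{tail}) shows that $\al^n(y)p\in\mc M$ and $\frac1n\|\al^n(y)p\|_\ii\to0$. By the Cauchy-Schwarz inequality, $\|a_n(y,\lb)p\|_\ii^2\le\|pa_n(y^*y)p\|_\ii$. Hence (\ref{bound}) gives
$$
\limsup_{n\to\ii}\,\sup_{\lb\in\T}\|a_n(y,\lb)p\|_\ii\le\sqrt2\,\|y\|_2,\qquad y\in V.
$$
The first assertion now follows from (\ref{twice}) as before, since $a_m(x,\lb)\to x_\lb$ in $\mc L^2$.

In the second case all $x_\lb$ vanish. Fix $\dt>0$ and $\mu\in\T$, and choose $m$ with $\|a_m(x,\mu)\|_2<\dt$. By (\ref{cob}) at $\mu$, there is $z\in V$ such that
$$
x=a_m(x,\mu)+\big(z-\lb\al(z)\big)+(\lb-\mu)\al(z)\quad\text{for all }\lb\in\T.
$$
Let $U$ be an open arc around $\mu$ on which $|\lb-\mu|\,\|z\|_2<\dt$. The estimates just obtained give $\limsup_n\sup_{\lb\in U}\|a_n(x,\lb)p\|_\ii\le2\sqrt2\,\dt$. Finitely many such arcs cover $\T$, and $\dt$ is arbitrary.
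\end{proof}

\begin{rem}
Ergodicity entered only through the identity $x_1=\tau(x)\I$, but it cannot be dropped from Theorem \ref{main}. Let $\mc M=L^\ii(\T\times\T)$, $\al(f)(s,t)=f(s,st)$ and $x(s,t)=t$. For each $\lb$,
$$
a_n(x,\lb)(s,t)=\frac tn\sum_{k=0}^{n-1}(\lb s)^k\to0\quad\text{almost everywhere}.
$$
Given a set $A$ of positive measure, pick $s_0$ such that $A\cap(U\times\T)$ has positive measure for every neighborhood $U$ of $s_0$. Then $\|\chi_Aa_n(x,\bar s_0)\|_\ii=1$ for all $n$, so $\{\chi_Aa_n(x,\bar s_0)\}$ does not converge in $\mc M$.
\end{rem}

\end{document}
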